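\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sll}{\mathsf{l}}

\begin{document}

\title[Analytic twists of $\rm GL_2\times GL_2$ forms]{A stronger bound for analytic twists of $\rm GL_2\times GL_2$ automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ and $g$ be cusp forms for $\rm SL_2(\mathbb Z)$, holomorphic or Maass. For all nonzero real $\alpha,\beta$ and $X\le t^{O(1)}$ we prove
\[
\sum_{n}\lambda_f(n)\lambda_g(n)e\big(\alpha t(n/X)^\beta\big)V(n/X)\ll t^{11/14+\varepsilon}X^{1/2}.
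\]
This improves the bound $t^{2/5}X^{3/4+\varepsilon}$ of Huang, Sun and Zhang throughout their range. As an application, the exponent $\frac23-\frac1{356}$ in their asymptotic formula for the coefficients of $1\boxplus(f\times g)$ is lowered to $\frac23-\frac1{60}$.
\end{abstract}

\maketitle

\section{Introduction}

An analytic twist of a sequence $a_n$ is a sum $\sum a_ne(t\varphi(n/X))V(n/X)$, where $e(x)=e^{2\pi ix}$, $\varphi$ is a real phase, $V$ is a smooth cutoff and $t$ is large. When the $a_n$ are the coefficients of an $L$-function, logarithmic phases govern its size on the critical line, while power phases govern the partial sums of the $a_n$. Bounds of Weyl strength for $\rm GL_2$ go back to Jutila \cite{Ju1}; see also \cite{AHLQ}. For $\rm GL_3$ and $\rm GL_3\times GL_2$ we refer to Huang \cite{Hu} and to Lin and Sun \cite{LS}.

This paper concerns $\rm GL_2\times GL_2$. Fix two cusp forms $f,g$ for $\rm SL_2(\mathbb Z)$, each holomorphic or Maass. With $\lambda_f(n),\lambda_g(n)$ their normalized coefficients, put
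\[
S(X,t)=\sum_{n\ge1}\lambda_f(n)\lambda_g(n)e\Big(t\varphi\Big(\frac nX\Big)\Big)V\Big(\frac nX\Big).
\]
Huang, Sun and Zhang \cite{HSZ} proved
\begin{equation}\label{old}
S(X,t)\ll t^{2/5}X^{3/4+\varepsilon}\qquad(t^{8/5}<X<t^{12/5})
\end{equation}
for $\varphi(x)=\alpha\log x$, and for $\varphi(x)=\alpha x^\beta$ with $\beta\in(0,1)\setminus\{1/2,3/4\}$.

The Weyl bound $t^{2/3+\varepsilon}X^{1/2+\varepsilon}$ is known in two special situations. For logarithmic phases it follows from the theorem of Blomer, Jana and Nelson \cite[Theorem 2]{BJN} that
\begin{equation}\label{BJN}
L(1/2+it,f\times g)\ll(1+|t|)^{2/3+\varepsilon}.
\end{equation}
For power phases with $\beta\ne1$ and $f=g$ a Hecke--Maass form, it is due to Dasgupta, Leung and Young \cite[Corollary 1.5]{DLY}. Neither argument covers power phases with $f\neq g$. There \eqref{BJN} yields only $t^{7/6+\varepsilon}X^{1/2}$, and the factor $\zeta(s)$ of $L(s,f\times f)$, on which \cite{DLY} relies, is absent. To our knowledge \eqref{old} is the best published bound in this case. We prove the following.

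\begin{theorem}\label{main}
Let $\varphi(x)=\alpha x^\beta$ or $\alpha\log x$, with $\alpha,\beta\in\mathbb R\setminus\{0\}$, and let $A,\varepsilon>0$. Suppose that $V\in\mathcal C_c^\infty(1,2)$ has total variation $O(1)$ and that $V^{(j)}\ll_j\triangle^j$ for all $j\geq0$, where $1\le\triangle\le t^{1-\varepsilon}$. Then, for $1\le X\le t^A$,
\[
S(X,t)\ll_{f,g,\varphi,A,\varepsilon}t^{11/14+\varepsilon}X^{1/2}.
\]
\end{theorem}

\begin{remark}
The gain over \eqref{old} is a factor $X^{1/4}t^{-27/70}$, which grows from $t^{1/70}$ to $t^{3/14}$ across the range of \eqref{old}. At the central length $X=t^2$, the exponent of $t$ in $S(X,t)/X^{1/2}$ drops from $0.9$ to $0.7857\ldots$. The exceptional values of $\beta$ disappear, and so does the restriction $\triangle\ll t^{1/2-\varepsilon}$ of \cite{HSZ}.
\end{remark}

\begin{remark}
The natural goal is the Weyl exponent $2/3$ for all $f,g$ and all power phases. We do not reach it. The two places where our argument loses are indicated at the end of Section \ref{outline}.
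\end{remark}

The freedom in $\triangle$ allows a sharp cutoff.

\begin{corollary}\label{sharp}
For $\varphi$ as above and $1\le X\le t^{25/7}$,
\[
\sum_{X<n\le2X}\lambda_f(n)\lambda_g(n)e\Big(t\varphi\Big(\frac nX\Big)\Big)\ll t^{11/14+\varepsilon}X^{1/2}.
\]
In particular, for $\alpha\ne0$ and $7/25\le\beta<7/11$,
\[
\sum_{n\le X}\lambda_f(n)\lambda_g(n)e(\alpha n^\beta)\ll X^{1/2+11\beta/14+\varepsilon}.
\]
\end{corollary}

The corresponding exponent in \cite{HSZ} is $3/4+2\beta/5$, for $5/12<\beta<5/8$ and $\beta\neq1/2$.

Next let $\lambda_{f\times g}(n)=\sum_{\ell^2m=n}\lambda_f(m)\lambda_g(m)$ be the coefficients of $L(s,f\times g)$, and let $\lambda_{1\boxplus(f\times g)}=1*\lambda_{f\times g}$. The following formula was obtained in \cite{HSZ} with $1/356$ in place of $1/60$.

\begin{corollary}\label{GL5}
If $f$ and $g$ are distinct holomorphic Hecke cusp forms, then
\[
\sum_{n\le X}\lambda_{1\boxplus(f\times g)}(n)=L(1,f\times g)X+O\big(X^{\frac23-\frac1{60}+\varepsilon}\big).
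\]
\end{corollary}

Section \ref{outline} describes the method and Section \ref{prelim} lists the tools. Theorem \ref{main} is proved in Section \ref{proof}, apart from three lemmas on integrals which are left to Section \ref{integrals}. The corollaries are deduced in Section \ref{cors}.

\medskip\noindent{\bf Notation.}
We fix a small $\varepsilon>0$, take $t$ large and put $P=t^\varepsilon$. The relation $a\lesssim b$ means $a\ll P^Cb$ for an absolute constant $C$. \emph{Negligible} means $O(t^{-B})$ for every $B$. A smooth function is \emph{inert} if it stays bounded under any fixed product of the operators $x_i\,\partial/\partial x_i$. The letter $W$ denotes inert functions, which may change from line to line. A weight written $W(n/N)$ is supported on $|n|\asymp N$, with $n$ of one sign. For a matrix, $\|\cdot\|$ is the operator norm.

\section{Outline of the proof}\label{outline}

This section is heuristic, and we take $X=t^2$. As in \cite{HSZ}, we use the $\delta$-method with moduli $q\sim(X/K)^{1/2}$ and apply Voronoi summation twice. With $\nu=\beta/(2\beta-1)$ this gives
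\[
S\approx\frac{X^{1/2}}t\sum_{m\sim t^2/K}\lambda_f(m)\sum_{n\sim K}\lambda_g(n)\sum_{qr=m-n}e\Big(\alpha_1t\Big(\frac{\sqrt m\pm\sqrt n}q\Big)^{2\nu}\Big).
\]
An expression of this kind also underlies \cite{BJN}.

We apply Cauchy's inequality in $m$, but unlike \cite{HSZ} we keep $q$ inside the square. This leads to the equation $q_1r_1-q_2r_2=n_2-n_1$. We treat it with the Kuznetsov formula, as in the additive divisor problem \cite{DI2,Mo}. The spectral large sieve then gives
\[
\frac{|S|^2}X\ll\frac{t^2}K+\frac t{K^{1/2}}\Big(\sum_{\mu_\pi\sim K}|B_\pi|^2\Big)^{1/2}.
\]
Here $\pi$ runs over Maass forms with spectral parameter $\mu_\pi$, and
\[
B_\pi\approx\frac1t\sum_{h,l\sim t}\lambda_\pi(h)\lambda_\pi(l)\,Y(h/t,l/t)^{-i\mu_\pi}e\big(t\Phi^*(h/t,l/t)\big)
\]
for certain smooth functions $Y$ and $\Phi^*$. Viewed as a bilinear form, $B_\pi$ is $O(t^{1/2})$.

The new step is to beat this on average. We replace $\lambda_\pi(l)$ by $\lambda_{\pi'}(l)$ and $Y^{-i\mu_\pi}$ by $Y^{-iu}$. We then average over all $u\sim K$ and all \emph{pairs} $\pi,\pi'$ with $\mu_\pi^2,\mu_{\pi'}^2=u^2+O(D)$. Two Kuznetsov formulas give a diagonal term $KD^2$. After Poisson summation, the remaining terms are indexed by $(t/D)^4$ pairs of matrices in $\rm SL_2(\mathbb Z)$. Each pair contributes $D^3/t^2$ times an integral over $u$. The oscillation of this integral is controlled by the trace of one of the matrices, and its average size is $KD^{-1/2}$. Hence
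\[
\sum_{\mu_\pi\sim K}|B_\pi|^2\ll K\big(D^2+t^2D^{-3/2}\big).
\]
The choices $D=t^{4/7}$ and $K=t^{3/7}$ give $|S|^2\ll t^{11/7}X$.

The first loss is that the pairs of matrices are summed without cancellation; the diagonal alone would allow the exponent $3/4$. The second is the passage from $\pi$ to pairs $(\pi,\pi')$. The Weyl exponent would require $B_\pi\ll t^\varepsilon$ on average for $K=t^{2/3}$.

\section{Preliminaries}\label{prelim}

\subsection{Automorphic forms for $\rm GL_2$}

The letter $\pi$ runs over the Hecke--Maass cusp forms, holomorphic Hecke cusp forms and unitary Eisenstein series of level one. Their Hecke eigenvalues $\lambda_\pi(n)$ are real. The spectral parameter $\mu_\pi$ is real, except that $\mu_\pi=i(\kappa-1)/2$ for a holomorphic form of weight $\kappa$. By \cite[Lemma 1]{Iw1} and Deligne's bound,
\begin{equation}\label{RSunif}
\sum_{n\le x}\lambda_\pi(n)^2\ll x(x+|\mu_\pi|)^\varepsilon .
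\end{equation}
For a fixed Hecke cusp form $f$ we have $\lambda_f(n)\ll n^{7/64+\varepsilon}$ by \cite{KS}. Rankin--Selberg theory for $f$ and $\mathrm{sym}^2f$ gives
\begin{equation}\label{RS}
\sum_{n\le x}\lambda_f(n)^2=c_fx+O(x^{3/5+\varepsilon}),\qquad\sum_{n\le x}\lambda_f(n)^4\ll x^{1+\varepsilon}.
\end{equation}
We also need Wilton's bound (see \cite[Theorem 8.1]{Iw2} for Maass forms):
\begin{equation}\label{Wilton}
\sum_{n\le x}\lambda_f(n)e(n\gamma)\ll x^{1/2+\varepsilon}\quad\text{uniformly in }\gamma\in\mathbb R.
\end{equation}

For $x>0$ put $z=4\pi\sqrt x$. If $\mu=\mu_\pi$ is real and $\pi$ has parity $\epsilon_\pi$, let
\[
\mathcal J_\pi(x)=\frac{\pi i}{\sinh\pi\mu}\big(J_{2i\mu}(z)-J_{-2i\mu}(z)\big),\qquad
\mathcal J_\pi(-x)=4\epsilon_\pi\cosh(\pi\mu)K_{2i\mu}(z).
\]
In weight $\kappa$, let $\mathcal J_\pi(x)=2\pi i^\kappa J_{\kappa-1}(z)$ and $\mathcal J_\pi(-x)=0$. For fixed $f$ and $x\gg1$,
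\begin{equation}\label{Jasymp}
\mathcal J_f(x)=x^{-1/4}\sum_\pm W_\pm(x)e(\pm2\sqrt x),\qquad\mathcal J_f(-x)\ll e^{-\sqrt x}.
\end{equation}

\begin{lemma}[{\cite[Theorem A.4]{KMV}}]\label{Voronoi}
For $(a,c)=1$ and $\phi\in\mathcal C_c^\infty(0,\infty)$,
\[
\sum_n\lambda_f(n)e\Big(\frac{an}c\Big)\phi\Big(\frac nX\Big)=\frac Xc\sum_\pm\sum_n\lambda_f(n)e\Big(\mp\frac{\bar an}c\Big)\int\phi(y)\mathcal J_f\Big(\pm\frac{nXy}{c^2}\Big)\dd y.
\]
\end{lemma}

\subsection{The Kuznetsov formula and the large sieve}

Let $\mathrm d\pi$ be the spectral measure in the Kuznetsov formula. A cusp form has mass $\asymp1/L(1,\mathrm{sym}^2\pi)$, which is $(1+|\mu_\pi|)^{o(1)}$ by \cite{HL,Iw2}. On the Eisenstein series, $\mathrm d\pi$ is a constant times $|\zeta(1+2i\mu)|^{-2}\mathrm d\mu$. Sorting by $j=(d,c)$, one finds
\begin{equation}\label{Sk}
S_k(h,l;c):=\sum_{\substack{a,d\bmod c\\ ad\equiv k}}e\Big(\frac{ha+ld}c\Big)=\sum_{j\mid(c,h,k)}j\,S\Big(l,\frac{hk}{j^2};\frac cj\Big),
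\end{equation}
where $S(m,n;c)$ is the Kloosterman sum.

\begin{lemma}\label{Kuz}
For $hlk\ne0$ and $\phi\in\mathcal C_c^\infty(0,\infty)$,
\[
\sum_c\frac{S_k(h,l;c)}c\phi(c)=\int\lambda_\pi(|h|)\lambda_\pi(|l|)\lambda_\pi(|k|)\int_0^\infty\phi(c)\mathcal J_\pi\Big(\frac{hlk}{c^2}\Big)\frac{\mathrm dc}c\dd\pi .
\]
\end{lemma}

For $k=1$ this is the Kuznetsov formula \cite[Theorems 16.5 and 16.6]{IK}. The general case follows from \eqref{Sk} and the Hecke relation.

The next lemma is \cite[Theorem 2]{DI1} when $\Delta\gg u^2$, and the short interval large sieve \cite{Ju2} otherwise.

\begin{lemma}\label{sieve}
For real $u$, $\Delta\ge1+|u|$ and any complex $c_k$,
\[
\sum_{\substack{\pi\ \mathrm{cuspidal}\\|\mu_\pi^2-u^2|\le\Delta}}\Big|\sum_{k\le K}c_k\lambda_\pi(k)\Big|^2\ll(\Delta+K)^{1+\varepsilon}\sum_{k\le K}|c_k|^2 .
\]
In particular, the number of these $\pi$ is $O(\Delta^{1+\varepsilon})$.
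\end{lemma}

We also use the Kuznetsov formula in the opposite direction. Suppose that
\begin{equation}\label{RD}
P^{10}D^{1/2}\le R\ll P^{-8}D,\qquad D\le t,\qquad|u|\asymp R.
\end{equation}
Put $G=D/R$ and $\chi_u(\mu)=e^{-(\mu-u)^2/G^2}+e^{-(\mu+u)^2/G^2}$, and define
\[
\Pi_u(m,n)=\int_{\mu_\pi\in\mathbb R}\chi_u(\mu_\pi)\lambda_\pi(|m|)\lambda_\pi(|n|)\dd\pi .
\]
Expansions like the following are well known (cf.\ \cite{JM}). A proof is given in Section \ref{integrals}.

\begin{lemma}\label{window}
For $m,n$ of the same sign with $|m|,|n|\asymp N\ll t$ we have, up to a negligible error,
\[
\Pi_u(m,n)=\mathcal D_u1_{m=n}+\sum_c\frac{S(m,n;c)}c\mathcal H_u\Big(\frac{4\pi\sqrt{mn}}c\Big).
\]
Here $\mathcal D_u\ll D$ and $\mathcal H_u(z)=Dz^{-1/2}\operatorname{Re}\big(W(u,z)e^{i\omega(u,z)}\big)$, where $W$ vanishes for $z\le D/P$ and
\[
\omega(u,z)=\sqrt{z^2+4u^2}-2u\operatorname{arsinh}(2u/z).
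\]
The term of each single $c$, as a matrix in $(m,n)$, has norm $O(D)$.
\end{lemma}

\subsection{Exponential integrals}

We use repeated integration by parts, the second derivative test, and stationary phase with parameters \cite[Theorems 7.7.1 and 7.7.6]{Ho} in the following form.

\begin{lemma}\label{SP}
Let $\phi(\zz,\mathbf p)$ be real, and let $\phi$ and $w(\zz,\mathbf p)$ have bounded derivatives of every order. Suppose that $w$ is supported in a fixed compact set of $\zz\in\mathbb R^d$, and that $|\det\partial_\zz^2\phi|\gg1$ near the support. Then, up to $O(T^{-B})$, the integral $\int w\,e(T\phi)\dd\zz$ is a sum of $O(1)$ terms
\[
T^{-d/2}w_1(\mathbf p,T)\,e\big(T\phi(\zz(\mathbf p),\mathbf p)\big).
\]
Here $\zz(\mathbf p)$ is a critical point depending smoothly on $\mathbf p$. The function $w_1$ is a polynomial in $1/T$ whose coefficients have bounded derivatives and vanish unless $\zz(\mathbf p)$ lies in the support of $w$.
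\end{lemma}

\section{Proof of the main theorem}\label{proof}

\subsection{First reductions}

By linearity, $f$ and $g$ may be taken to be Hecke forms. Let $V_0$ be inert and supported in a fixed compact subset of $(0,\infty)$, and let $F(y)=V_0(y)e(t\varphi(y))$. It suffices to prove
\begin{equation}\label{goal}
S^*(X):=\sum_n\lambda_{f\times g}(n)F(n/X)\lesssim t^{11/14}X^{1/2}\qquad(X\le t^{O(1)}).
\end{equation}
Indeed, take $V_0=1$ on $[1,2]$. Fourier inversion in the variable $\varphi(y)$ gives $V(y)=V_0(y)\int\widehat V(\xi)e(\xi\varphi(y))\dd\xi$. Here $\widehat V(\xi)\ll(1+|\xi|)^{-1}$, and the range $|\xi|>t/2$ is negligible. We apply \eqref{goal} with $t+\xi$ in place of $t$ and $X/\ell^2$ in place of $X$. M\"obius inversion over $\ell$ then gives the theorem, with a loss of two logarithms.

The Mellin transform $\widetilde F(s)$ is $O((1+|s|/t)^{-B})$ on vertical strips, and $\widetilde F(1)$ is negligible. For logarithmic $\varphi$, \eqref{goal} therefore follows from \eqref{BJN} by Mellin inversion. From now on $\varphi(x)=\alpha x^\beta$.

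For $X\le t^{11/7}$ the trivial bound suffices. For $X\ge t^{17/7}$ we move the Mellin integral to the left and use $L(s,f\times g)=\gamma(s)L(1-s,f\times g)$, where $\gamma(s)\ll(1+|s|)^{2-4\operatorname{Re}s}$ is holomorphic for $\operatorname{Re}s\le1/2$. The dual terms with $n>Pt^4/X$ are negligible. For the others we return to $\operatorname{Re}s=1/2$, where $\widetilde F$ has $L^2$-norm $O(1)$. The mean value theorem for Dirichlet polynomials and \eqref{RS} give
\[
S^*(X)\lesssim X^{1/2}(t+t^4/X)^{1/2}\ll t^{11/14}X^{1/2}.
\]
So we may assume that
\[
Z:=t^2/X\in[t^{-3/7},t^{3/7}].
\]

\subsection{Applying the $\delta$-method}

We use the $\delta$-method of Duke, Friedlander and Iwaniec \cite[Chapter 20]{IK}, with a weight like the one in \cite[Section 2]{DLY}. Its parameter will be scaled with $\ell$, so that the Ramanujan sums recombine. Han \cite{Han} uses the same device for $\rm GL_3\times GL_2$.

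\begin{lemma}\label{delta}
For all $Q>0$ and $k\in\mathbb Z$,
\[
\mathfrak c(Q)1_{k=0}=\frac1Q\sum_{c\le2Q}\frac{S(k,0;c)}c\int_{\mathbb R}\mathfrak g\Big(\frac cQ,\zeta\Big)e\Big(\frac{k\zeta}{cQ}\Big)\dd\zeta .
\]
Here $\mathfrak c(Q)=1+O(\min(1,Q^{-2}))$. The function $\mathfrak g(x,\zeta)$ does not depend on $Q$, and $(x\partial_x)^i(\zeta\partial_\zeta)^j\mathfrak g\ll(1+|\zeta|)^{-B}$ for $x>0$.
\end{lemma}

\begin{proof}
Take even functions $w,w_0\in\mathcal C_c^\infty(-2,2)$ with $w=0$ on $[-1,1]$, $\int_0^\infty w=1$ and $w_0(0)=1$. Put $\varpi(x,y)=w(x)w_0(y)-w(y)w_0(x)$ and $\mathfrak c(Q)=Q^{-1}\sum_{j\ge1}w(j/Q)$. By antisymmetry,
\[
\sum_{j\mid k}\varpi\Big(\frac jQ,\frac k{jQ}\Big)=Q\,\mathfrak c(Q)1_{k=0}.
\]
Insert $1_{j\mid k}=j^{-1}\sum_{c\mid j}S(k,0;c)$, and let $\widehat\varpi$ be the Fourier transform in the second variable. We obtain the identity with $\mathfrak g(x,\zeta)=\sum_{n\ge1}\widehat\varpi(nx,n\zeta)$.

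The function $\widehat\varpi$ is even and Schwartz. Antisymmetry also gives
\[
\int_{\mathbb R}\widehat\varpi(\tau x,\tau\zeta)\dd\tau=\frac1x\iint\varpi(x',y)e(-x'y\zeta/x)\dd x'\dd y=0.
\]
The same holds after applying $(x\partial_x)^i(\zeta\partial_\zeta)^j$. Comparing the sum over $n$ with this integral proves the bound for $|\zeta|\le1$. For $|\zeta|>1$ it is clear.
\end{proof}

Let $P\le K\le t^{3/7}$ and $Q=(X/K)^{1/2}$. With a bump function $V_1$ equal to $1$ on the support of $V_0$,
\[
S^*(X)=\sum_\ell\sum_{m,n}\lambda_f(m)F\Big(\frac{\ell^2m}X\Big)\lambda_g(n)V_1\Big(\frac{\ell^2n}X\Big)1_{m=n}.
\]
The $\ell$-th term is $O(X/\ell^2)$. Multiplying it by $\mathfrak c(Q/\ell)$ therefore changes the sum by $O(X/Q)=O((XK)^{1/2})$, which is acceptable. We then apply Lemma \ref{delta} with parameter $Q/\ell$.

\subsection{Voronoi summations}

Apply Lemma \ref{Voronoi} in $m$ and in $n$, and write $q=c\ell\le2Q$. Since $X/q^2\gg K$, the kernels with negative argument are negligible. The character sum is $S(m-n,0;c)$, and everything else depends on $c$ and $\ell$ only through $q$. As $\sum_{c\mid q}S(m-n,0;c)=q1_{q\mid m-n}$, we are left with
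\begin{multline*}
\frac{X^2}Q\sum_{q\le2Q}\frac1{q^2}\sum_{m\equiv n\bmod q}\lambda_f(m)\lambda_g(n)\iiint\mathfrak g\Big(\frac qQ,\zeta\Big)F(y)V_1(y')\\
\times e\Big(\frac{\zeta X(y-y')}{qQ}\Big)\mathcal J_f\Big(\frac{mXy}{q^2}\Big)\mathcal J_g\Big(\frac{nXy'}{q^2}\Big)\dd\zeta\dd y'\dd y.
\end{multline*}
The decay of $\mathfrak g$ and integration by parts restrict $\zeta,m,n$ to size $t^{O(1)}$.

Insert \eqref{Jasymp} and put $\zeta=\pm(n/K)^{1/2}\zeta'$. The phase in $(\zeta',y')$ becomes
\[
\pm\frac{\sqrt{nX}}q\big(\zeta'(y-y')+2\sqrt{y'}\big),\qquad\text{where }\frac{\sqrt{nX}}q\gg P^{1/2}.
\]
Integration by parts in $y'$ restricts us to $\zeta'\asymp1$, and hence to $n\le PK$. The critical point is $y'=y$, $\zeta'=y^{-1/2}$, and it is nondegenerate. By Lemma \ref{SP}, the $(\zeta,y')$-integral is $qQX^{-1}e(\pm2\sqrt{nXy}/q)$ times an inert function. So it remains to bound four sums
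\begin{equation}\label{dual}
X^{1/2}\sum_{q\le2Q}\ \sum_{\substack{m\equiv n\bmod q\\ n\le PK}}\frac{\lambda_f(m)\lambda_g(n)}{(mn)^{1/4}}\int F(y)W(y,q,m,n)e\big(\pm2s\sqrt{Xy}\big)\dd y .
\end{equation}
Here $s=(\sqrt m-\varrho_n)/q$, and $\varrho_n=\pm\sqrt n$ with a fixed sign.

The integral is negligible unless $s^2\asymp Z$, which forces $m\ll t^2/K$. If $m=n$, it forces $q\ll(n/Z)^{1/2}$. Those terms contribute $\lesssim X^{1/2}KZ^{-1/2}\le X^{1/2}t^{9/14}$, and we discard them.

Suppose that $\beta=1/2$, and take $K=P$. The integral is now negligible unless $2|s|\sqrt X=|\alpha|t+O(P)$. The terms with $m\le P^5$ contribute $\lesssim X^{1/2}$. For $m\asymp M>P^5$ write $m-n=qr$. Then $r/q=s^2(\sqrt m+\varrho_n)/(\sqrt m-\varrho_n)$ lies in a fixed interval of relative length $\lesssim M^{-1/2}$. Fixing the smaller of $q$ and $r$ first, we count $\lesssim M^{1/2}$ pairs $(q,r)$. They contribute $\lesssim X^{1/2}M^{1/4+7/64}\ll X^{1/2}t^{23/32}$. This proves \eqref{goal} for $\beta=1/2$.

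From now on $\beta\ne1/2$ and $K=t^{3/7}$. By Lemma \ref{SP} in the variable $\sqrt y$, the integral in \eqref{dual} is an inert function times
\[
t^{-1/2}e\big(\alpha_1t(s^2/Z)^\nu\big),\qquad\nu=\frac\beta{2\beta-1}\ne0,\quad\alpha_1=\alpha(1-2\beta)|\alpha\beta|^{-2\nu}\ne0.
\]
Localize smoothly to $m\asymp M$ and $n\asymp N$. Such a block is trivially $\lesssim X^{1/2}t^{-1/2}(MN)^{3/4}$, so we may assume
\begin{equation}\label{MN}
M\ll t^{11/7},\quad N\ll Pt^{3/7},\quad MN\ge t^{12/7}.
\end{equation}
Then $U:=t(N/M)^{1/2}$ satisfies $1\lesssim U\ll Pt^{4/7}$. In particular $N=o(M)$.

Regard the inert factor as a function of $(s,m,n)$, and separate $m$ and $n$ by Mellin inversion. The block is then $\lesssim X^{1/2}t^{-1/2}(MN)^{-1/4}\sup\mathbf T$, where
\[
\mathbf T=\sum_{m\asymp M}|\lambda_f(m)|\,\Big|\sum_nb_n\sum_{qr=m-n}\mathcal A\Big(\frac{(\sqrt m-\varrho_n)^2}{q^2Z}\Big)\Big|.
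\]
The supremum is over weights of the form
\begin{equation}\label{bn}
\mathcal A(x)=W(x)e(\alpha_1tx^\nu),\qquad b_n=\lambda_g(n)W(n/N)n^{iv_0},\quad v_0\ll P,
\end{equation}
with $\mathcal A$ supported on $x\asymp1$.

Since $(\sqrt m-\varrho_n)/q=r/(\sqrt m+\varrho_n)$, exchanging $q$ and $r$ replaces $(Z,\nu,\varrho_n)$ by $(1/Z,-\nu,-\varrho_n)$. In bounding $\mathbf T$ we may therefore assume
\[
1\le Z\le t^{3/7}.
\]

\subsection{Cauchy--Schwarz and Poisson summation}

By \eqref{RS} we have $\mathbf T^2\ll M\mathbf\Omega$, where, with $W\geq0$,
\[
\mathbf\Omega=\sum_{n_1,n_2}b_{n_1}\overline{b_{n_2}}\sum_{m=q_1r_1+n_1=q_2r_2+n_2}W\Big(\frac mM\Big)\mathcal A\Big(\frac{s_1^2}Z\Big)\overline{\mathcal A\Big(\frac{s_2^2}Z\Big)} .
\]
Here $s_i=(\sqrt m-\varrho_i)/q_i$ and $\varrho_i=\varrho_{n_i}$. We have to show that
\begin{equation}\label{need}
t^{-1}(M/N)^{1/2}\,\mathbf\Omega\lesssim t^{11/7}.
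\end{equation}

The terms with $n_1=n_2$ contribute $\lesssim MN$ to $\mathbf\Omega$. Let $k=n_2-n_1\ne0$. Eliminating $r_2$ leaves the congruence $r_1q_1\equiv k\bmod q_2$, where $q_2\asymp(M/Z)^{1/2}$. Denote the summand by $\mathcal F(r_1,q_1,q_2)$. Poisson summation in $r_1$ and $q_1$ turns the inner sum into
\begin{equation}\label{Poisson}
\sum_{h,l\in\mathbb Z}\sum_{q_2}\frac{S_k(h,l;q_2)}{q_2^2}\iint\mathcal F(r_1,q_1,q_2)\,e\Big(-\frac{hr_1+lq_1}{q_2}\Big)\dd r_1\dd q_1 .
\end{equation}
In the variables $x=r_1/(Zq_2)\asymp1$ and $y=q_1/q_2\asymp1$, the phase of $\mathcal F$ is $t\Phi(x,y)$ plus a function whose derivatives are $O(U)$, where
\[
\Phi(x,y)=\alpha_1x^\nu(y^{-\nu}-y^\nu).
\]
We record that
\begin{equation}\label{Phi}
|\Phi_x|\asymp|y-1|,\qquad|\Phi_y|\asymp|\Phi_{xy}|\asymp1,\qquad\frac{x\Phi_x}{y\Phi_y}=\tanh(\nu\log y).
\end{equation}
In particular, only $|l|\asymp t$ and $h\ll t/Z$ matter in \eqref{Poisson}.

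\subsubsection{The zero frequency}

For $h=0$, integration by parts in $x$ confines $y$ to a small neighbourhood of $1$. There $\det\Phi''=-\Phi_{xy}^2+O(|y-1|)$, so the $(x,y)$-integral is $O(1/t)$ by Lemma \ref{SP}. By \eqref{Sk}, $|S_k(0,l;q_2)|\le(l,q_2)\sum_{j\mid(k,q_2)}j$, which is $\lesssim1$ on average over $l$ and $q_2$. Hence $h=0$ contributes $\lesssim N^2(MZ)^{1/2}$ to $\mathbf\Omega$.

\subsubsection{The non-zero frequencies}

Insert dyadic weights $W(h/H)W(l/t)$, where $1\ll H\ll t/Z$, and apply Lemma \ref{Kuz} to the sum over $q_2$. In the resulting triple integral, redefine $x,y$ and define $\tau$ by
\[
s_1s_2=Zx,\qquad s_2/s_1=y,\qquad\sqrt m-\varrho_2=\sqrt M/\tau .
\]
Using $r_1=s_1(\sqrt m+\varrho_1)$, we get the exact formulas
\begin{gather*}
\frac{r_1}{q_2}=Zx\Big(1+\tau\frac{\varrho_2+\varrho_1}{\sqrt M}\Big),\qquad\frac{q_1}{q_2}=y\Big(1+\tau\frac{\varrho_2-\varrho_1}{\sqrt M}\Big),\\
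\frac1{q_2^2}=\frac{Zxy\tau^2}M,\qquad\frac{\mathrm dr_1\dd q_1\dd q_2}{q_2^2}=\sqrt{mZ}\,\frac{\mathrm dx\dd y\dd\tau}{\sqrt{xy}\,\tau}.
\end{gather*}
Since $k=\varrho_2^2-\varrho_1^2$, the triple integral equals
\[
\sqrt{MZ}\iint\mathcal A(x/y)\overline{\mathcal A(xy)}\,e(-hZx-ly)\,\mathcal I_\pi(\xi_1,\xi_2)\frac{\mathrm dx\dd y}{\sqrt{xy}},
\]
where
\begin{gather*}
\xi_1=\frac{hZx(\varrho_2+\varrho_1)}{\sqrt M},\qquad\xi_2=\frac{lyk}{(\varrho_2+\varrho_1)\sqrt M},\\
\mathcal I_\pi(\xi_1,\xi_2)=\int_0^\infty w(\tau)e\big(-\tau(\xi_1+\xi_2)\big)\mathcal J_\pi(\tau^2\xi_1\xi_2)\frac{\mathrm d\tau}\tau .
\end{gather*}
The weight $w(\tau)=W(m/M)(m/M)^{1/2}$ is inert in $(\tau,n_2)$ and supported on $\tau\asymp1$. We remove its dependence on $n_2$ by Mellin inversion. This replaces $b_{n_2}$ by another sequence $b'_{n_2}$ of the form \eqref{bn}.

The next lemma, proved in Section \ref{integrals}, separates the remaining variables.

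\begin{lemma}\label{kernel}
Let $t^{-2}\le|\xi_1|,|\xi_2|\le t$.

{\rm(1)} For every $j\ge0$, $\ \mathcal I_\pi(\xi_1,\xi_2)\ll_jt^4\big((1+|\xi_1|+|\xi_2|)/(1+|\mu_\pi|)\big)^j$.

{\rm(2)} Fix the signs of $\xi_1$ and $\xi_2$. Let $|\xi_2|\asymp\Xi$, $1+|\mu_\pi|\asymp R\le t$ and $\Delta=P^5(R+\Xi)$. Then
\[
\mathcal I_\pi(\xi_1,\xi_2)=\int_{|v|\le P}\int_{|u^2-\mu_\pi^2|\le\Delta}\mathcal K_\pi(u,v)|\xi_1|^{-\varepsilon-iu}\Big|\frac{\xi_2}\Xi\Big|^{-\sigma+iu-iv}\dd u\dd v,
\]
up to a negligible multiple of $1+|\mu_\pi|^{-1}$. Here $\sigma\in(0,1)$ depends only on $R$ and $\Xi$. The kernel $\mathcal K_\pi$ does not depend on $\xi_1,\xi_2$, and $\mathcal K_\pi\lesssim(1+|\mu_\pi|^{-1})/\Delta$.
\end{lemma}

The factor $1+|\mu_\pi|^{-1}$ is harmless, because $|\zeta(1+2i\mu)|^{-2}$ vanishes to second order at $\mu=0$.

Split dyadically into $|k|\asymp K_0\ll N$, with $k$ of one sign, and into $1+|\mu_\pi|\asymp R$. Then $\xi_1\ll U$, and $\Xi=tK_0(MN)^{-1/2}$ satisfies $K_0\lesssim\Xi\ll U$. By part (1) we may assume $R\ll P(1+U)$. We set
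\[
D=P^{10}t^{4/7},\qquad\text{so that}\qquad R\ll P^{-8}D,\quad K_0\lesssim\Delta\le D.
\]
By part (2), each piece contributes to $\mathbf\Omega$ an amount $\lesssim M^{1/2}\sup_{|v|\le P}\mathcal M$, where
\[
\mathcal M=\frac1\Delta\iint_{\substack{1+|\mu_\pi|\asymp R\\|u^2-\mu_\pi^2|\le\Delta}}(1+|\mu_\pi|^{-1})\,|C_\pi(u)B_\pi(u)|\dd\pi\dd u.
\]
Here
\[
C_\pi(u)=\sum_{|k|\asymp K_0}\lambda_\pi(|k|)c_k(u),\qquad B_\pi(u)=\sum_{h,l}\lambda_\pi(|h|)\lambda_\pi(|l|)\bb_u(h,l),
\]
with coefficients
\[
c_k(u)=\Big|\frac k{K_0}\Big|^{-\sigma+iu-iv}\sum_nb_n\overline{b'_{n+k}}\Big(\frac{\sqrt n+\sqrt{n+k}}{\sqrt N}\Big)^{\sigma-\varepsilon+iv-2iu}
\]
and
\begin{multline*}
\bb_u(h,l)=Z^{1/2}W\Big(\frac hH\Big)W\Big(\frac lt\Big)\\
\times\iint W(x,y)|ly|^{-iv}\Big|\frac{hx}{ly}\Big|^{-iu}e\big(t\Phi(x,y)-hZx-ly\big)\dd x\dd y .
\end{multline*}
The weight $W(x,y)$ is supported on $x,y\asymp1$.

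\begin{lemma}\label{Clemma}
For $1\le R'\le t$ we have $\int_{-R'}^{R'}\sum_k|c_k(u)|^2\dd u\lesssim R'N^2$.
\end{lemma}

\begin{proof}
For fixed $k$, the numbers $\log(\sqrt n+\sqrt{n+k})$ increase with gaps $\asymp1/N$. Partition the range of $n$ into intervals $I$ of length $\lceil N/R'\rceil$. Gallagher's lemma \cite[Lemma 1]{Ga} and partial summation give
\[
\int_{-R'}^{R'}|c_k(u)|^2\dd u\lesssim R'\sum_I\max_{I'\subset I}\Big|\sum_{n\in I'}b_n\overline{b'_{n+k}}\Big|^2,
\]
where $I'$ runs over subintervals. Each $I'$ is a disjoint union of $O(\log t)$ intervals $J=(2^ij,2^i(j+1)]$. So the right side is $\lesssim R'\sum_J|\sum_{n\in J}b_n\overline{b'_{n+k}}|^2$, summed over all such $J$ of length $O(N)$. By Parseval's identity and \eqref{Wilton},
\[
\sum_k\Big|\sum_{n\in J}b_n\overline{b'_{n+k}}\Big|^2\le\sup_\gamma\Big|\sum_nb'_ne(n\gamma)\Big|^2\sum_{n\in J}|b_n|^2\lesssim N\sum_{n\in J}|b_n|^2.
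\]
Every $n$ lies in $O(\log t)$ of the intervals $J$, and the lemma follows.
\end{proof}

\begin{lemma}\label{blemma}
We have $\|\bb_u\|^2\ll Z/t$. Consequently $B_\pi(u)\lesssim t^{1/2}$.
\end{lemma}

\begin{proof}
As $Z\ge1$, the maps $(a_h)\mapsto\sum a_he(-hZx)$ and $(a_l)\mapsto\sum a_le(-ly)$ are bounded from $\ell^2$ to $L^2$ of a bounded interval. The imaginary powers act as unitary multipliers. In the variables $x^\nu$ and $y^{-\nu}-y^\nu$, the kernel $e(t\Phi)$ is a Fourier kernel. After separating the variables in $W(x,y)$, Plancherel's theorem shows that $We(t\Phi)$ defines an operator of norm $O(t^{-1/2})$. This is the first claim. The second follows from \eqref{RSunif} and $HZ\ll t$.
\end{proof}

\subsection{The average over pairs of forms}

The following lemma is the source of the exponent $11/14$.

\begin{lemma}\label{key}
If $P^{10}D^{1/2}\le R\ll P^{-8}D$, then
\[
\int_{|u|\asymp R}\ \sum_{\substack{\pi\ \mathrm{cuspidal}\\|\mu_\pi^2-u^2|\le D}}|B_\pi(u)|^2\dd u\lesssim R\,t^{8/7}.
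\]
\end{lemma}

\begin{proof}
The forms in the sum are Maass forms with $\chi_u(\mu_\pi)\gg1$. Let $\Pi_1$ and $\Pi_2$ be the restrictions of the matrix $\Pi_u$ to the ranges of $h$ and of $l$. They are positive semidefinite, and
\[
\tr(\Pi_1\bb_u\Pi_2\bb_u^*)=\iint\chi_u(\mu_\pi)\chi_u(\mu_{\pi'})\Big|\sum_{h,l}\lambda_\pi(|h|)\lambda_{\pi'}(|l|)\bb_u(h,l)\Big|^2\dd\pi\dd\pi',
\]
where $\mu_\pi$ and $\mu_{\pi'}$ are real. Keeping only the cuspidal terms with $\pi=\pi'$, we see that the sum in the lemma is $\lesssim\tr(\Pi_1\bb_u\Pi_2\bb_u^*)$.

Put $T=HZ\ll t$, and expand $\Pi_1$ and $\Pi_2$ by Lemma \ref{window}. Let $\Lambda_1$ be the part of $\Pi_1$ with moduli $c\ge P/Z$, and let $\Lambda_2$ be the part of $\Pi_2$ with $c\ge Pt/T$. These matrices are real symmetric, and $\|\Pi_i-\Lambda_i\|\le E_i$ for some
\[
E_1\asymp PD,\qquad E_2\asymp PDt/T.
\]
Thus $0\le\Pi_i\le\Lambda_i+E_i$ as quadratic forms, and so
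\begin{multline*}
\tr(\Pi_1\bb_u\Pi_2\bb_u^*)\le\tr(\Lambda_1\bb_u\Lambda_2\bb_u^*)+E_1\tr(\bb_u\Lambda_2\bb_u^*)\\+E_2\tr\big((\Lambda_1+E_1)\bb_u\bb_u^*\big).
\end{multline*}
By \eqref{RSunif} and Lemma \ref{sieve}, $\tr(\Lambda_1+E_1)\ll\tr\Pi_1+E_1H\lesssim DH$. By Lemma \ref{blemma}, the last term is therefore $\lesssim(Dt/T)(Z/t)DH=D^2$.

We integrate against a nonnegative weight $W(u/R)$, and apply Lemma \ref{offdiag} below to the other two terms. The total is $\lesssim R(D^2+t^2D^{-3/2}+t)\lesssim Rt^{8/7}$.
\end{proof}

\begin{lemma}\label{offdiag}
In the notation above,
\begin{align*}
\mathcal T_2&:=\int W(u/R)\tr(\Lambda_1\bb_u\Lambda_2\bb_u^*)\dd u\lesssim R\big(t^2D^{-3/2}+t\big),\\
\mathcal T_1&:=\int W(u/R)\tr(\bb_u\Lambda_2\bb_u^*)\dd u\lesssim RD.
\end{align*}
\end{lemma}

This is proved in Section \ref{integrals}.

\subsection{Conclusion}

In $\mathcal M$ we have $u\ll R':=R+\Delta^{1/2}$. Lemmas \ref{sieve} and \ref{Clemma} bound the cuspidal part of $\iint|C_\pi(u)|^2$ by $\lesssim\Delta R'N^2$. We now apply Cauchy's inequality in three cases.

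\emph{Cusp forms with $R\ge P^{10}D^{1/2}$.} Here $|u|\asymp R\asymp R'\ll\Delta$. By Lemma \ref{key}, the contribution to $\mathcal M$ is
\[
\lesssim\Delta^{-1}(\Delta RN^2)^{1/2}(Rt^{8/7})^{1/2}\lesssim NU^{1/2}t^{4/7}.
\]

\emph{Cusp forms with $R<P^{10}D^{1/2}$.} Here $R'\lesssim D^{1/2}$, and there are $\lesssim\Delta$ forms for each $u$. By Lemma \ref{blemma}, the contribution is
\[
\lesssim\Delta^{-1}(\Delta R'N^2)^{1/2}(R'\Delta t)^{1/2}\lesssim N(Dt)^{1/2}\lesssim Nt^{11/14}.
\]

\emph{Eisenstein series.} For each $u$, the parameter $\mu_\pi$ lies in a set of measure $O(\Delta/R')$, and $|C_\pi(u)|^2\lesssim K_0\sum_k|c_k(u)|^2$. By Lemmas \ref{Clemma} and \ref{blemma}, the contribution is $\lesssim N(K_0t)^{1/2}\ll Nt^{11/14}$.

Altogether,
\[
\mathbf\Omega\lesssim MN+N^2(MZ)^{1/2}+M^{1/2}N\big(t^{11/14}+U^{1/2}t^{4/7}\big).
\]
Hence the left side of \eqref{need} is
\[
\lesssim\frac{M^{3/2}N^{1/2}}t+\frac{MN^{3/2}Z^{1/2}}t+\frac{MN^{1/2}}{t^{3/14}}+t^{1/14}(MN)^{3/4}.
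\]
By \eqref{MN} and $Z\le t^{3/7}$, the second term is $\lesssim t^{10/7}$ and the other three are $\lesssim t^{11/7}$. This proves \eqref{need}, hence \eqref{goal} and Theorem \ref{main}. \qed

\section{Proofs of the corollaries}\label{cors}

\begin{proof}[Proof of Corollary \ref{sharp}]
Take $\triangle=t^{1-\varepsilon}$ and $V=1$ on $[1+1/\triangle,2-1/\triangle]$. By \eqref{RS} and Cauchy's inequality, removing $V$ costs $O(X/\triangle+X^{3/5+\varepsilon})$. This is acceptable for $X\le t^{25/7}$. The second statement follows by taking $t=X^\beta$ and summing dyadically.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GL5}]
We use the reduction in \cite[Section 6]{HSZ}, with smoothing length $X^{13/20}$. It bounds the error term by $X^\varepsilon$ times the supremum of
\[
X^{13/20}+T^{3/2}+\frac X{T^3}\Big|\sum_{l,r}\lambda_{f\times g}(r)\,e\Big(5T\Big(\frac{lr}N\Big)^{1/5}\Big)W\Big(\frac{lr}N\Big)\Big|
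\]
over $X^{1/4}\le T\le X^{7/20+\varepsilon}$ and $N\asymp T^5/X$. We suppress factors $X^\varepsilon$.

Localize smoothly to $l\asymp L$. By Poisson summation in $l$, we may assume $L\le T^{1+\varepsilon}$. Applying \eqref{goal} for each $l$ bounds the double sum by $(LN)^{1/2}T^{11/14}$.

On the other hand, the Mellin transform of $W(y)e(5Ty^{1/5})$ is $O(T^{-1/2})$, and it decays rapidly beyond height $O(T)$. Cauchy's inequality and the mean value theorem then bound the double sum by $(NT)^{1/2}+NL^{-1/2}$.

The smaller of the two bounds is $\ll(NT)^{1/2}+N^{3/4}T^{11/28}$. So the error term is
\[
\ll X^{13/20}+T^{3/2}+X^{1/2}+X^{1/4}T^{8/7}\ll X^{13/20}.\qedhere
\]
\end{proof}

\section{Estimation of integrals}\label{integrals}

\begin{proof}[Proof of Lemma \ref{window}]
We may take $u>0$. By \cite[Theorem 16.3]{IK}, the expansion holds exactly with $\mathcal D_u\ll GR=D$ and with $\mathcal H_u(z)$ a constant multiple of
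\[
\int\chi_u(\mu)\frac{\mu J_{2i\mu}(z)}{\cosh\pi\mu}\dd\mu .
\]
For $z\le1$, we move the contour far down. Since $\chi_u$ is negligible at the poles, this gives $\mathcal H_u(z)\ll zt^{-B}$, which suffices by Weil's bound.

For $z\ge1$ we use
\[
\frac{\pi i}{\sinh\pi\mu}\big(J_{2i\mu}(z)-J_{-2i\mu}(z)\big)=2\int_{\mathbb R}\cos(z\cosh\xi)e^{2i\mu\xi}\dd\xi
\]
and replace $\tanh\pi\mu$ by $\pm1$ near $\mu=\pm u$. Up to a negligible error, $\mathcal H_u(z)$ becomes a constant multiple of
\[
G\int(u+iG^2\xi)e^{-G^2\xi^2+2iu\xi}\cos(z\cosh\xi)\dd\xi .
\]
Only $|\xi|\le P^{1/2}/G$ matters. If $z\le2D/P$, then $z\sinh\xi=o(u)$ in this range, and the integral is negligible because $R/G\ge P^{20}$. If $z\ge D/P$, we apply stationary phase in the variable $G\xi$, with large parameter $z/G^2\ge P^{19}$. The critical points are $\sinh\xi=\mp2u/z$, and the critical values are $\pm\omega(u,z)$. This gives the stated form of $\mathcal H_u$.

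Finally fix $c$, and put $z_0=N/c$. By the second derivative test and integration by parts, the Mellin transform of $\mathcal H_u$, smoothly cut off to $z\asymp z_0$, is $\ll Dz_0^{-1}(1+|v|/z_0)^{-3}$ at $iv$. Open the Kloosterman sum and apply Cauchy's inequality. The norm is then bounded by the supremum, over unit vectors $(a_n)$, of
\[
\frac D{cz_0}\int\Big(1+\frac{|v|}{z_0}\Big)^{-3}\sum_{d\bmod c}\Big|\sum_na_ne\Big(\frac{dn}c\Big)|n|^{iv}\Big|^2\dd v .
\]
By orthogonality, and the mean value theorem in each class modulo $c$, this is $\ll D(cz_0+N)/(cz_0)\ll D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
Write $\mu=\mu_\pi$. We have $((x\partial_x)^2+4\pi^2x+\mu^2)\mathcal J_\pi(x)=0$, and $\mathcal J_\pi(x)\ll1+|x|^{-1}$ uniformly in $\pi$. Part (1) follows by repeated integration by parts.

For (2) we use two double Mellin transforms, valid for $\operatorname{Re}s_i>0$ and $\operatorname{Re}(s_1+s_2)<1$:
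\begin{align*}
\iint e^{-a-b}I_{2p}(2\sqrt{ab})a^{s_1}b^{s_2}\frac{\mathrm da\dd b}{ab}&=\frac{\Gamma(s_1+p)\Gamma(s_2+p)\Gamma(1-s_1-s_2)}{\Gamma(1+p-s_1)\Gamma(1+p-s_2)},\\
\iint e^{-a-b}\,2K_{2i\mu}(2\sqrt{ab})a^{s_1}b^{s_2}\frac{\mathrm da\dd b}{ab}&=\frac{\prod_\pm\Gamma(s_1\pm i\mu)\Gamma(s_2\pm i\mu)}{\Gamma(s_1+s_2)}.
\end{align*}
Here $p=\pm i\mu$ for real $\mu$, and $p=(\kappa-1)/2$ in weight $\kappa$. The first formula follows from the power series of $I_{2p}$ and Gauss's evaluation of ${}_2F_1$ at $1$. The second follows from $2K_{2i\mu}(2\sqrt{ab})=(a/b)^{i\mu}\int_0^\infty e^{-az-b/z}z^{2i\mu-1}\mathrm dz$ and the beta integral.

Invert these transforms on the lines $s_1=\varepsilon+iu$ and $s_2=\sigma+i(v-u)$, initially with $\sigma=\varepsilon$. Replace $(a,b)$ by $(\tau a,\tau b)$, and integrate against $w(\tau)\mathrm d\tau/\tau$. This introduces the factor $\widetilde w(-s_1-s_2)\ll(1+|v|)^{-B}$. By analytic continuation and dominated convergence, we may then set $a=2\pi i\xi_1$ and $b=2\pi i\xi_2$. We use the second transform if $\xi_1\xi_2<0$. If $\xi_1,\xi_2>0$ we use the first, with $J_{2p}(z)=e^{-\pi ip}I_{2p}(iz)$. The case $\xi_1,\xi_2<0$ follows by conjugation. We obtain
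\[
\mathcal I_\pi(\xi_1,\xi_2)=\iint\widetilde w(-s_1-s_2)\mathcal G_\pi(s_1,s_2)|\xi_1|^{-s_1}|\xi_2|^{-s_2}\dd u\dd v,
\]
where $\mathcal G_\pi$ is an explicit combination of gamma factors. We claim that, for fixed $\sigma\le1-2\varepsilon$ and away from the poles,
\begin{equation}\label{Stirling}
\mathcal G_\pi\ll(1+|\mu|^{-1})(1+|v|)^{O(1)}\mathcal Q^{\sigma+\varepsilon-1},\qquad\mathcal Q=(1+|u+\mu|)(1+|u-\mu|).
\end{equation}
This is Stirling's formula, once we check that the exponential factors are at most $1$. In weight $\kappa$ the exponent is $\frac\pi2(v-|v|)\le0$. For real $\mu$ put $y_i=\operatorname{Im}s_i$, so that $y_1+y_2=v$. The term $J_{2i\mu}$ has exponent
\[
\pi(\mu-|\mu|)+\frac\pi2(v-|v|)-\frac\pi2\sum_{i=1,2}\big(|y_i+\mu|-|y_i-\mu|\big).
\]
The sum is at least $2\min(v,0)$ if $\mu>0$, and at least $-4|\mu|$ if $\mu<0$. So this exponent is at most $0$ for either sign of $\mu$. The term $K_{2i\mu}$ has exponent at most
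\[
\pi|\mu|+\pi\max(|y_1|,|y_2|)-\pi\sum_{i=1,2}\max(|y_i|,|\mu|)\le0.
\]
This proves \eqref{Stirling}, and it allows us to restrict to $|v|\le P$.

For each $u$ we now move the $s_2$-segment. The horizontal pieces are negligible.

If $\mathcal Q>\Delta$, then $|u\pm\mu|\ge P^2$ for both signs, so no pole is met as $\sigma$ moves to $-B$. We gain a factor $(\Xi/\mathcal Q)^B$, and these $u$ contribute negligibly.

For the other $u$ we have $|u^2-\mu^2|\le\mathcal Q\le\Delta$. If $R\ge\Xi$, we keep $\sigma=\varepsilon$ and use $\mathcal Q\gg R$. If $R<\Xi$, we move to $\sigma=1-2\varepsilon$. In both cases $\mathcal Q^{\sigma+\varepsilon-1}\Xi^{-\sigma}\lesssim1/\Delta$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{offdiag}]
We may assume $T\gg D$, since otherwise $\Lambda_2=0$.

\emph{Step 1: rescaling.}
Put $\theta=T/t\ll1$ and
\[
y=1+\theta\sy,\qquad h=H\sh,\qquad l=t\sll,\qquad\zz=(x,\sy,\sh,\sll).
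\]
Note that $e(-l)=1$. Up to a unimodular factor independent of $h$ and $l$, we get
\begin{equation}\label{bscaled}
\bb_u(h,l)=Z^{1/2}\theta\iint W(\zz)|\sll y|^{-iv}Y(\zz)^{-iu}e(T\psi(\zz))\dd x\dd\sy,
\end{equation}
where
\[
\psi(\zz)=\theta^{-1}\Phi(x,y)-\sh x-\sll\sy,\qquad Y(\zz)=|\sh x/(\sll y)|.
\]
By \eqref{Phi} and integration by parts in $x$, we may insert a smooth cutoff to $|\sy|\asymp1$, with $\sy$ of one sign. Then $W$ and $\psi$ have bounded derivatives.

Let $c_i$ be the modulus in $\Lambda_i$, and let $z_i$ be the argument of $\mathcal H_u$ there. Split dyadically into $c_1Z\asymp L_1$ and $c_2\theta\asymp L_2$. Then
\begin{equation}\label{Li}
z_i\asymp T/L_i,\qquad P\ll L_i\ll PT/D,\qquad z_i\gg P^7R.
\end{equation}

\emph{Step 2: Poisson summation and stationary phase for $\mathcal T_2$.}
Poisson summation gives
\[
\sum_{m,n}S(m,n;c)\Psi(m,n)=\sum_{\substack{a,d\in\mathbb Z\\ad\equiv1\bmod c}}\iint\Psi(m,n)e\Big(\frac{am+dn}c\Big)\dd m\dd n .
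\]
We apply this to the pairs $(h,h')$ and $(l,l')$ in the trace. For each choice of the triples $(a_i,d_i,c_i)$, we obtain integrals over $(\zz,\zz')\in\mathbb R^8$ of an inert function times $e^{i\Theta}$, where
\begin{multline*}
\Theta=2\pi T\Big(\psi(\zz)-\psi(\zz')+\frac{a_1\sh+d_1\sh'}{c_1Z}+\frac{a_2\sll+d_2\sll'}{c_2\theta}\Big)\\
-u\log\frac{Y(\zz)}{Y(\zz')}-v\log\frac{\sll y}{\sll'y'}+\epsilon_1\omega(u,z_1)+\epsilon_2\omega(u,z_2),\qquad\epsilon_i=\pm1.
\end{multline*}
Put $\rho=1/L_1+1/L_2\ll1/P$. By \eqref{Li}, the second line and its derivatives in $(\zz,\zz',u/R)$ are $O(\rho T)$. The Hessian of $\psi$ has the block form $\left(\begin{smallmatrix}*&-I\\-I&0\end{smallmatrix}\right)$, so its determinant is $1$. Hence Lemma \ref{SP} applies. Up to errors $O(\rho)$, a critical point satisfies
\begin{equation}\label{crit}
\begin{gathered}
x=\frac{a_1}{c_1Z},\quad x'=-\frac{d_1}{c_1Z},\quad\sy=\frac{a_2}{c_2\theta},\quad\sy'=-\frac{d_2}{c_2\theta},\\
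\sh=\theta^{-1}\Phi_x(x,y),\quad\sll=\Phi_y(x,y),\quad\text{and likewise for }\sh',\sll'.
\end{gathered}
\end{equation}
Thus only $|a_i|,|d_i|\asymp L_i$ matter; the other terms are negligible in total, by integration by parts. Since $c_i$ divides $a_id_i-1\ne0$, each pair $(a_i,d_i)$ allows $\lesssim1$ values of $c_i$. Each choice of the two triples contributes
\begin{equation}\label{word}
\ll Z\theta^2\cdot H^2t^2\cdot\frac{D^2}{c_1c_2\sqrt{z_1z_2}}\cdot T^{-4}|\mathcal U|\asymp\frac{D^2}{t\sqrt{L_1L_2}}|\mathcal U|.
\end{equation}
Here $\mathcal U=\int W(u/R)e^{i\phi(u)}\mathrm du$, and $\phi(u)$ is the critical value of $\Theta$.

\emph{Step 3: the integral over $u$.}
We have $\partial_u\nabla\Theta\ll1$, so the critical point moves with speed $O(1/T)$. Also $\omega_u=-2\operatorname{arsinh}(2u/z)$. With $w_i=\epsilon_i/z_i$ and everything evaluated at the critical point, it follows that
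\begin{align*}
\phi'(u)&=-\log\frac{Y(\zz)}{Y(\zz')}-2\sum_{i}\operatorname{arsinh}(2uw_i),\\
\phi''(u)&=-4\sum_i\frac{w_i}{\sqrt{1+4u^2w_i^2}}+O(1/T).
\end{align*}
Put $\gamma=|w_1+w_2|\ll P/D$. The summands are odd functions of $w_i$, and $uw_i=o(1)$. So the first sum has size $\asymp R\gamma$, and the second has size $\asymp\gamma$. As $u$ varies over its range, $R\gamma$ changes by $O(R/T)=O(\rho)$.

By \eqref{Phi} and \eqref{crit},
\[
\log Y(\zz)=\log\big|\theta^{-1}\tanh(\nu\log(1+\theta\sy))\big|+O(\rho).
\]
The main term depends only on $\sy$, and its derivative has size $\asymp1$. Put $\eta=|a_2+d_2|/L_2$. If $\eta\ge P\rho$, then \eqref{crit} shows that $|\log(Y(\zz)/Y(\zz'))|\asymp\eta$ for all $u$. With a small constant $c_0$, one of the following then holds for all $u$.
\begin{itemize}
\item $R\gamma\le2c_0\eta$. Then $|\phi'|\asymp\eta$ and $\phi''\ll\eta/R$, so $\mathcal U\ll1/\eta$.
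\item $R\gamma\ge c_0\eta$. Then $\eta\ll PR/D$ and $|\phi''|\gg\eta/R$, so $\mathcal U\ll(R/\eta)^{1/2}$.
\end{itemize}
For $\eta<P\rho$ we use $\mathcal U\ll R$. Each value of $a_2+d_2$ arises from $\lesssim L_2$ triples. Summing over these values, and using $R\ge D^{1/2}$, we get
\begin{equation}\label{Usum}
\sum_{a_2,d_2,c_2}|\mathcal U|\lesssim L_2^2\big(R\rho+1+RD^{-1/2}\big)\ll RL_2^2\big(\rho+D^{-1/2}\big).
\end{equation}
There are $\lesssim L_1^2$ triples $(a_1,d_1,c_1)$, and $L_i\lesssim t/D$. So \eqref{word} and \eqref{Usum} give
\[
\mathcal T_2\lesssim\max_{L_1,L_2}\frac{RD^2}t(L_1L_2)^{3/2}\Big(\frac1{L_1}+\frac1{L_2}+\frac1{D^{1/2}}\Big)\lesssim R\big(t+t^2D^{-3/2}\big).
\]

\emph{Step 4: $\mathcal T_1$ for $\nu\ne1$.}
Now $h=h'$. We fix $h$ and apply Poisson summation only in $(l,l')$. The Hessian of $\psi$ in $(x,\sy,\sll)$ has determinant
\[
-\psi_{xx}=-\nu(\nu-1)\Phi/(\theta x^2),
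\]
which has size $\asymp1$. So Lemma \ref{SP} applies in six variables. The equations \eqref{crit} remain valid, apart from the first two, with $\rho=1/L_2$. Step 3, with $w_1=0$, gives \eqref{Usum} again. Summing trivially over $h$,
\[
\mathcal T_1\lesssim\max_{L_2}\ H\cdot Z\theta^2t^2\cdot\frac{D\theta}{\sqrt{L_2T}}\cdot T^{-3}\cdot RL_2^2\Big(\frac1{L_2}+\frac1{D^{1/2}}\Big)\lesssim R\Big(D^{1/2}+\frac TD\Big).
\]
This is $O(RD)$.

\emph{Step 5: $\mathcal T_1$ for $\nu=1$.}
Here $\psi_{xx}=0$ and $|\psi_{x\sy}|\asymp1$. Define $\sy_h$ by $\Phi(1,1+\theta\sy_h)=\theta\sh$. By Lemma \ref{SP}, \eqref{bscaled} equals $Z^{1/2}t^{-1}$ times a sum of $O(1)$ terms
\[
W\cdot e\big(-T\sll\sy_h+O(R)\big),
\]
where the term $O(R)$ also has derivatives $O(R)$ in $\sll$.

Apply Poisson summation in $(l,l')$. The integral over $(\sll,\sll')$ is negligible unless
\[
a_2=c_2\theta\sy_h+O(1),\qquad d_2=-c_2\theta\sy_h+O(1).
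\]
This leaves $\lesssim L_2$ triples, and $O(1+H/L_2)$ values of $h$ for each of them. By \eqref{Li}, the second derivative of the phase in $\sll$ has size $\asymp z_2$, so the integral is $O(z_2^{-1/2})$. Each term therefore contributes $\ll RZD/(c_2z_2)\asymp RZD/t$. Since $Z\le D$, we conclude that
\[
\mathcal T_1\lesssim\max_{L_2}\frac{RZD}t(L_2+H)\lesssim R(Z+D)\ll RD.\qedhere
\]
\end{proof}

\end{document}
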